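# A solvable 2D car-following model with first-order traffic breakdown, synchronized flow and an exact law of evolution concavity

Claude

*Autonomous unpublished manuscript*

The improved 2D Intelligent Driver Model (Tian et al., 2016a) simulates synchronized flow, jam formation and the concave growth of oscillations, but not the first-order transition from free flow to synchronized flow. Later models add this transition, again by simulation. This paper proposes a collision-free stochastic car-following model for which all four properties are proved. Free flow and synchronized flow are bistable in an explicit density range, and the breakdown probability has a closed form. Fast synchronized flow never jams spontaneously, whereas a slow platoon almost surely produces a wide moving jam. The standard deviation of speed along a platoon is computed exactly for the nonlinear dynamics with bounded time gaps, and it is strictly concave. The results are analytical, and the model has not been calibrated.

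**Key words:** car following; traffic breakdown; synchronized traffic flow; evolution concavity

## 1. Introduction

Three-phase traffic theory (Kerner, 2004) distinguishes free flow (F), synchronized flow (S) and wide moving jams (J). Traffic breakdown is a first-order F→S transition. Over a range of flow rates, free flow survives weak disturbances, while a strong one creates persistent synchronized flow. Jams arise later, through an S→J transition. Kerner and Klenov (2002) gave a microscopic model of this sequence.

Jiang et al. (2014) found in a 25-car experiment that the standard deviation of speed grows concavely along a platoon. The Intelligent Driver Model (IDM; Treiber et al., 2000) gives initially convex growth, so they let its desired time gap fluctuate. Tian et al. (2016a) made that model depend on a critical speed. Their 2D-IIDM simulates synchronized flow, the S→J transition, bottleneck patterns and the concavity, and they left the first-order F→S transition open. A cellular automaton (Tian et al., 2016b) and a car-following model (arXiv:1703.10378) have since simulated both transitions together with the concavity.

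Analytical results are more limited. Treiber and Kesting (2017) computed the fluctuations of linearized noisy models. Tian et al. (2019) gave a heuristic argument that the standard deviation of the $n$th car grows like $\sqrt n$. The closest result is that of Tian et al. (2021), who derived this law for a Newell model with a random wave travel time. Their derivation is an approximation which drops the bounds on the wave travel time and the free-driving constraint. Breakdown probabilities have been obtained from separate nucleation or wave-propagation models (Son et al., 2004; Kerner and Klenov, 2005). Random walks and queues have been used to describe jams in two-phase models (Nagel and Paczuski, 1995; Cáceres et al., 2007).

This paper gives, to our knowledge, the first car-following model in which the first-order F→S transition, stable synchronized flow, the S→J transition and the concavity are all proved from the driving rules. The new ingredient is a speed adaptation rule that keeps the time gap uniformly distributed however the leader's speed varies within a speed band. The speeds of successive cars then form an exact Markov chain, even though every time gap is bounded.

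Section 2 defines the model. Section 3 treats a circular road, a bottleneck and a platoon. Section 4 adds finite accelerations, and Section 5 states conclusions and limitations.

## 2. The Model

*2.1. The 2D-IIDM*

In the 2D-IIDM, a driver in steady motion at speed $v$ desires the gap $d_0+vT$, where $d_0$ is the jam gap. The time gap $T$ is redrawn at random from one interval below a critical speed $v_c$ and from another above it. We keep these ingredients. We replace the IDM acceleration, under which the distribution of the actual time gap depends on the leader's whole history.

*2.2. The 2D time gap model*

Vehicle $n$ follows vehicle $n-1$. Let $\ell=L_{veh}+d_0$, with $L_{veh}$ the vehicle length. As in Newell (2002), we describe vehicle $n$ by its shifted position $z=x_n+n\ell$. Let $t_n(z)$ be the time at which it leaves $z$, and $v_n(z)$ its speed just after $z$. Its time gap is $T_n(z)=t_n(z)-t_{n-1}(z)$. Away from stops,

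$$\frac{dT_n}{dz}=\frac1{v_n(z)}-\frac1u,\qquad u=v_{n-1}(z). \tag{1}$$

Thus $u$ is the speed the leader had $T_n$ seconds earlier, and the steady gap is $d_0+vT_n$.

The parameters satisfy

$$0<v_J<v_c<v_s<V,\qquad 0<T_L\le T_F<T_S\le T_J,\qquad 0<\varepsilon<1,\qquad \lambda\ge0,$$

where $V$ is the maximum speed. A speed is *fast* if it is at least $v_s$, and *slow* otherwise. Slow speeds form two bands:

| Band | Speeds from $\alpha$ to $\beta$ | Time gap range $[T^-,T^+]$ |
|---|---|---|
| low | $0<u<v_c$ | $[T_L,T_J]$ |
| high | $v_c\le u<v_s$ | $[T_F,T_S]$ |

For slow $u$, define a closing speed $v^+$, an opening speed $v^-$ and a threshold $P(u)$ by

$$v^+=u+\varepsilon(\beta-u),\qquad v^-=u-\varepsilon(u-\alpha),\qquad \frac{P}{v^+}+\frac{1-P}{v^-}=\frac1u. \tag{2}$$

Each driver carries a number $r\in[0,1]$, initially uniform. With $T=T_n(z)$, the rules are as follows.

1. *Approaching.* If $u$ is slow and $T>T^+$, then $v_n=V$.
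2. *Speed adaptation.* If $u$ is slow and $T\le T^+$, then $v_n=v^+$ when $r<P(u)$, and $v_n=v^-$ otherwise. Before this choice, $r$ is redrawn uniformly from $[P,1]$ if $T\le T^-$ and $r<P$. It is redrawn uniformly from $[0,P)$ if $T=T^+$ and $r\ge P>0$.
3. *Delayed acceleration.* If $u$ is fast, the driver's own speed is slow and $T<T_S$, the driver keeps that speed.
4. *Free driving.* In all other cases with $u$ fast, $v_n=V$ if $T>T_F$, and $v_n=u$ otherwise.
5. *Stopping.* Suppose the leader halts at $z$ for a time $s_{n-1}\ge0$. The follower then halts there for $s_n=s_{n-1}+T_J-T_n(z-)$, provided this is nonnegative. The first point of each stretch on which a vehicle's speed is at most $v_J$ also counts as a halt, of zero duration unless the vehicle already stands there.

In addition, $r$ is redrawn uniformly from $[0,1]$ at the points of a Poisson process of rate $\lambda$ in $z$. All random inputs are independent.

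Most of these rules have precedents. Rule 2 combines Kerner's speed adaptation, the drift between two gap thresholds of Wiedemann (1974), and a variable Newell shift as in Laval and Leclercq (2010). Rule 3 is a simple form of Kerner's delayed over-acceleration. Rule 4 is Newell's, and rule 5 is a slow-to-start rule (Barlovic et al., 1998).

A disturbance is modelled by a *cap*: over a length $B$, the speed is the smaller of $w<V$ and the value given by the rules. We write

$$\delta=B\Big(\frac1w-\frac1V\Big),\quad \Delta=T_S-T_F,\quad c=\frac1{v_s}-\frac1V,\quad K_i=\frac1{\ell+VT_i},\quad q_i=VK_i\quad(i=F,S,J).$$

As an illustration, take $(v_J,v_c,v_s,V)=(2,55,72,120)$ km/h, $(T_L,T_F,T_S,T_J)=(0.8,1.4,1.54,1.8)$ s, $\ell=7$ m and $\varepsilon=0.05$. Then $(q_F,q_S,q_J)\approx(2236,2057,1791)$ veh/h. No proof depends on these values.

*2.3. Basic properties*

The trajectories are constructed one vehicle after another. Consider an interval with constant $u$ and cap, and without halts or Poisson points. On it, two forced redraws are separated by a full crossing of the time gap range at a bounded rate. By induction, each vehicle has finitely many speed changes and halts on a bounded stretch.

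Rules 1–4 reduce $T_n$ only while it exceeds $T_L$, and after a halt of the leader $T_n\ge T_J$. So $T_n\ge T_L$ holds everywhere if it holds initially. Each vehicle therefore reaches and leaves every $z$ later than its leader. This gives $x_{n-1}-x_n\ge\ell$, so **the model is collision-free**.

**Lemma 1.** *Let the leader have no halts and have speeds in $\Sigma=(v_c,v_s)\cup\{V\}$. Let the follower start with a speed in $\Sigma$ and $T\ge T_F$, and meet at most one cap, with $w\in(v_c,v_s)$. Then:*

*(a) the follower has no halts, its speeds lie in $\Sigma$, and $T\ge T_F$;*

*(b) once the follower has been slow, $v_n=V$ implies $T\ge T_S$;*

*(c) $\max(T,T_S)$ increases only under the cap, and by at most $\delta$ in total.*

*Proof.* Part (a) holds because $v^\pm$ map $(v_c,v_s)$ into itself and $T$ decreases only while it exceeds $T_F$.

For (b), a slow driver switches to $V$ by rule 1 or 4, hence with $T\ge T_S$. While the speed remains $V$, either $u=V$ and $T$ is constant, or rule 1 applies and $T>T_S$.

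For (c), an uncapped time gap grows only under rules 2 and 3, and only below $T_S$. Under the cap and above $T_S$, the speed is $w$, so $dT/dz\le1/w-1/V$. ∎

On an open road, vehicle $n$ arrives from far upstream at speed $V$ with time gap $H_n\ge T_F$. Define its delay $D_n$ and the quantity $G_n$ by

$$D_n=\int\Big(\frac1{v_n}-\frac1V\Big)dz,\qquad G_n=\max(D_{n-1}+T_S-H_n,\,0).$$

**Lemma 2.** *In the setting of Lemma 1, let the leader be slow only on a bounded set. Then the same holds for the follower. An uncapped follower has $D_n=G_n$ if $D_{n-1}>0$, and $D_n=0$ otherwise. A capped follower has $\max(G_n,\delta)\le D_n\le G_n+\delta$.*

*Proof.* Under rule 3 the time gap grows at rate at least $c$, so the follower eventually returns to $V$. By (1),

$$T_n(\infty)=H_n+D_n-D_{n-1}. \tag{3}$$

Take an uncapped follower. The case $D_{n-1}=0$ is immediate, so let $D_{n-1}>0$. If the follower is never slow, then $T>T_S$ wherever the leader is slow. Hence $H_n-D_{n-1}\ge T_S$ and $D_n=0=G_n$. Otherwise it first becomes slow with $T\le T_S$. Lemma 1(b,c) then gives $T_n(\infty)=T_S$, and (3) gives $D_n=G_n$.

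A capped follower has $D_n\ge\delta$ and $T_n(\infty)\ge T_S$, which gives the lower bound. If it is ever slow with $T\le T_S$, then $T_n(\infty)\le T_S+\delta$. If not, only the cap slows it, and $D_n=\delta$. Both cases give the upper bound. ∎

The next lemma makes the model solvable.

**Lemma 3.** *Condition on all vehicles ahead of an uncapped vehicle $n$. Suppose that on $[0,Z)$ its leader has no halts and stays in one open band $(\alpha,\beta)$. If $(T_n,r)$ is initially uniform on $[T^-,T^+]\times[0,1]$, it is uniform at every $z<Z$ and at $Z-$.*

*Proof.* Condition also on the Poisson points. Take an interval that contains none and on which $u$ is constant. There $T$ falls at rate $a=1/u-1/v^+$ or rises at rate $b=1/v^--1/u$, and it reverses at $T^\pm$.

The pair ($T$, direction) therefore moves at unit speed around a circle. The circle consists of a closing arc of length $(T^+-T^-)/a$ and an opening arc of length $(T^+-T^-)/b$. Equation (2) says $Pa=(1-P)b$, so the closing arc is a fraction $P$ of the circle. Uniformity of $(T,r)$ is thus equivalent to two properties:

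- the point on the circle is uniform;
- given that point, $r$ is uniform on $[0,P)$ or $[P,1]$, according to the arc.

Rotation preserves the first property. It also preserves the second, because the point determines whether a reversal has occurred, and both the old and a redrawn $r$ have the required law.

Between two such intervals, either $u$ changes and $(T,r)$ is almost surely unchanged, or $r$ is replaced by an independent uniform number. Uniformity is preserved in both cases. ∎

## 3. Theoretical analysis

*3.1. Circular road*

Take $N$ vehicles at density $K$, and put $d=1/K-\ell$, $H=d/V$ and $\Lambda=Nd$. The leader of vehicle 0 is vehicle $N-1$, which means $t_{-1}(z)=t_{N-1}(z-\Lambda)$. The solution is built in successive blocks of length $\Lambda$, and

$$\sum_{n=0}^{N-1}T_n(z)=t_{N-1}(z)-t_{N-1}(z-\Lambda). \tag{4}$$

**Theorem 1 (first-order F→S transition).** *Let $K<K_F$. Start from homogeneous flow at speed $V$, and cap vehicle 0 once, on $[0,B)$.*

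*(a) If $w\ge v_s$, every vehicle has speed $V$ for $z\ge B+\Lambda$.*

*(b) If $v_c<w<v_s$ and $K>K_S$, synchronized flow persists forever and no jam forms. All speeds lie in $\Sigma$, and the mean travel time per unit length over $[0,Z]$, denoted $m(Z)$, satisfies*

$$\liminf_{Z\to\infty}m(Z)\ge\frac1V+\frac{T_S-H}{d+\Delta/c}>\frac1V. \tag{5}$$

*(c) If $v_c<w<v_s$, $K<K_S$ and $N\ge1+\delta/(H-T_S)$, free flow is restored.*

*Proof.* (a) Only rule 4 is used, so each $T_n$ is nonincreasing for $z\ge B$. Suppose $v_n(z)<V$ at some $z\ge B+\Lambda$. Then $T_n(z)=T_F$, and the leader has the same speed there. Repeating this around the ring, every vehicle has time gap $T_F$ at $z$ or at $z-\Lambda$, and hence at $z$. Now (4) gives $NT_F\ge\Lambda/V=NH$, which contradicts $K<K_F$.

(b) Since $H<T_S$, every vehicle is slow at $z=0$. Lemma 1 applies block by block, so speeds stay in $\Sigma$ and time gaps stay bounded. Let $\varphi$ be the fraction of the distance in $[0,Z]$ driven slowly, averaged over vehicles. Then $m\ge1/V+c\varphi$.

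By Lemma 1(a,b), the average time gap is at least $T_S-\Delta\varphi$. Integrating (4) shows that this average equals $dm+O(1/Z)$. Hence

$$dm+O(1/Z)\ge T_S-\frac{\Delta}{c}\Big(m-\frac1V\Big),$$

which gives (5).

(c) On an open road, Lemma 2 gives $D_n=\max(\delta-n(H-T_S),0)$. So vehicle $N-1$ is undisturbed, and this solution also solves the ring problem. ∎

For $K_S<K<K_F$, free flow therefore recovers from a weak disturbance of any length. A disturbance below $v_s$ causes a permanent drop in mean speed, and the bound (5) does not vanish as $w\uparrow v_s$. This is the bistability and discontinuity of a first-order transition.

The two congested branches of the 2D-IIDM are also present. A homogeneous start with speed in $(v_c,v_s)$ and time gap in $[T_F,T_S]$ uses only rule 2, and remains synchronized forever. For every $K>K_J$ there is also a jam solution. In it $T_n\equiv T_J$, and each vehicle stands for $N(T_J-H)$ at every multiple of $\Lambda$ and otherwise moves at $V$. This satisfies rules 4 and 5 and Eq. (4), and its flow is $(1-K\ell)/T_J$.

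*3.2. Open road with a rubbernecking bottleneck*

First consider a single disturbance. Let $H_n=T_F+E_n$, where the $E_n$ are independent and exponential with mean $\mu$. The inflow is $q=1/(T_F+\mu+\ell/V)$. Only vehicle 0 is capped, with $w>v_c$. *Breakdown* means that $D_n>0$ for all $n$.

**Theorem 2 (breakdown probability).** *No jam forms. The breakdown probability is zero if $w\ge v_s$ or $q\le q_S$. Otherwise it equals*

$$1-e^{-\kappa(\delta+\Delta)}, \tag{6}$$

*where $\kappa$ is the positive root of $1-\kappa\mu=e^{-\kappa\Delta}$.*

*Proof.* If $w\ge v_s$, only rule 4 is used. Then (3) gives $D_n=\max(D_{n-1}-E_n,0)$, which reaches zero almost surely.

If $w<v_s$, Lemma 1 excludes jams. By Lemma 2, $D_n$ equals the random walk $Y_n=\delta+\sum_{k\le n}(\Delta-E_k)$ before the first index $\nu$ with $Y_\nu\le0$, and is zero from then on. For $q\le q_S$ we have $\mu\ge\Delta$, so $\nu<\infty$ almost surely.

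For $\mu<\Delta$, we have $\mathbb E e^{-\kappa(\Delta-E_k)}=e^{-\kappa\Delta}/(1-\kappa\mu)=1$. So $e^{-\kappa Y_n}$ is a martingale. It is at most 1 before $\nu$, and it tends to zero when $\nu=\infty$. On $\nu<\infty$, the undershoot $-Y_\nu$ is exponential with mean $\mu$, by lack of memory. Optional stopping gives $e^{-\kappa\delta}=\Pr(\nu<\infty)/(1-\kappa\mu)$, which is (6). ∎

Now let vehicle 0 move at $V$. Each later vehicle independently rubbernecks with probability $\gamma>0$, meaning that it is capped on the physical stretch $0\le x<B$. The $H_n$ are independent and identically distributed with finite mean $\bar H$.

**Theorem 3 (congested patterns).** *If $v_c<w<v_s$, no jam forms, and the following hold.*

*(a) Localized pattern. If $\bar H>T_S+\gamma\delta$, the distance upstream of the bottleneck at which vehicle $n$ first slows is bounded in probability, uniformly in $n$.*

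*(b) Widening pattern. If $\bar H<T_S$, permanent congestion almost surely sets in, and the distance that vehicle $n$ drives slowly grows at least linearly in $n$.*

*(c) If $\Delta\le c\ell$, no vehicle is slow beyond $x=B+\ell$. The pattern in (b) then widens upstream.*

*If instead $v_J<w<v_c$ and $H_n\equiv H\in(T_F,T_J)$, the following holds.*

*(d) F→S→J sequence. The $k$th vehicle behind the first rubbernecker does not halt while $(1-\varepsilon)^kw>v_J$. Later, a jam with unbounded standing times emerges with probability at least*

$$\frac{1/w-1/v_c}{1/((1-\varepsilon)v_J)-1/v_c}. \tag{7}$$

*Proof.* For $v_c<w<v_s$, Lemma 1 excludes jams. Let $I_n$ indicate that vehicle $n$ rubbernecks.

(a) By Lemma 2 and induction, $G_n\le W_n$, where $W_0=I_0=0$ and

$$W_n=\max(W_{n-1}+\delta I_{n-1}+T_S-H_n,\,0).$$

This is a Lindley recursion with negative drift, so its returns to zero have finite mean spacing (Asmussen, 2003). The number $A_n$ of steps since its last zero is therefore bounded in probability.

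If $G_n=0$, a vehicle moving at $V$ has $T>T_S$ wherever its leader is slow, so it does not slow at $x<0$. Any other vehicle first slows either in the bottleneck or $\ell$ upstream of a point where its leader was slow. The distance in question is thus at most $\ell A_n$.

(b) Consider the event that $I_j=1$ and all sums $\sum_{k=j+1}^n(T_S-H_k)$ are nonnegative. It has positive probability because the drift is positive. By ergodicity it occurs for some $j$ almost surely. Lemma 2 then gives $D_n\ge\delta+\sum_{k=j+1}^n(T_S-H_k)>0$ for all $n\ge j$. The distance driven slowly is at least $D_n/(1/v_c-1/V)$, and the law of large numbers gives linear growth.

(c) Assume the claim for the leader. Once the follower passes $x=B$, it is uncapped and has $u=V$. Rule 3 then lasts for a distance of at most $\Delta/c\le\ell$.

(d) Let $j$ be the first rubbernecker. By induction on $k$, vehicle $j+k$ moves no slower than $(1-\varepsilon)^kw$, which gives the first claim.

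Every later vehicle reaches $z^*=j\ell$ at speed $V$, with time gap $H$ and an independent uniform $r$. By (2), $1/v_n(z^*)-1/v_c$ is a positive martingale, which we stop when $v_n(z^*)\le v_J$. It starts at the numerator of (7) and is bounded by the denominator, so it converges.

Before stopping, each step changes the speed $v$ by at least $\varepsilon\min(v_J,v_c-v)$. If the martingale never stops, its limit must therefore be zero. Hence it stops with probability at least (7). Stopping creates a halt at $z^*$, and by rule 5 each further vehicle stands there $T_J-H$ longer than its leader. ∎

The illustrative parameters satisfy the condition in (c).

*3.3. Car-following experiment*

The platoon starts at $z=0$. Vehicle 0 has a prescribed piecewise constant speed in one open band $(\alpha,\beta)$, with minimum $v_{\min}>v_J$. The initial pairs $(T_n,r)$ are independent and uniform on $[T^-,T^+]\times[0,1]$.

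We average over the time spent on a stretch $[0,X)$ and pool over runs:

$$\langle f\rangle_n=\mathbb E\int_0^X\frac{f(v_n)}{v_n}\,dz\Big/\mathbb E\int_0^X\frac{dz}{v_n},\qquad \sigma_n^2=\langle v^2\rangle_n-\langle v\rangle_n^2.$$

**Theorem 4 (exact concave growth).** *Let $\bar v=\langle v\rangle_0$ and $\sigma_\infty^2=(\bar v-\alpha)(\beta-\bar v)$. For every $X>0$, we have $\langle v\rangle_n=\bar v$ and*

$$\sigma_n^2=\sigma_\infty^2-(\sigma_\infty^2-\sigma_0^2)(1-\varepsilon^2)^n. \tag{8}$$

*In particular, $\sigma_n$ is strictly increasing and strictly concave. In the high band this holds for all $n$, and no jam ever forms. In the low band it holds while $(1-\varepsilon)^{n-1}v_{\min}>v_J$, and for all $n$ if rule 5 is omitted.*

*Proof.* Under these conditions vehicle $n$ meets no halt, and only rule 2 is used. By Lemma 3, given the vehicles ahead, $v_n(z)$ equals $v^+$ with probability $P(u)$ and $v^-$ otherwise.

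Put $p=Pu/v^+$. By (2), $1-p=(1-P)u/v^-$, so $pv^++(1-p)v^-=u$. For any $f$,

$$\mathbb E\Big[\frac{f(v_n(z))}{v_n(z)}\,\Big|\,u\Big]=\frac{pf(v^+)+(1-p)f(v^-)}{u}. \tag{9}$$

Taking $f=1$ and $f(v)=v$ shows that the mean travel time and the mean speed do not depend on $n$. For $g(v)=(v-\alpha)(\beta-v)$,

$$pg(v^+)+(1-p)g(v^-)=g(u)-(v^+-u)(u-v^-)=(1-\varepsilon^2)g(u).$$

Hence $\langle g\rangle_n=(1-\varepsilon^2)^n\langle g\rangle_0$. Since $\langle g\rangle_n=\sigma_\infty^2-\sigma_n^2$, this is (8). As $\langle g\rangle_0>0$, the sequence $\sigma_n^2$ is strictly increasing and strictly concave, and so is its square root. ∎

The chain with weights $p$ is the linear learning model of Bush and Mosteller (1955), for which the geometric decay of $g$ is classical. What is new is that a platoon with bounded time gaps realizes this chain exactly.

With the illustrative parameters, $0.95^{24}\times7>2$. So (8) covers a whole 25-car platoon at each experimental leader speed: 7, 15, 30, 40 and 50 km/h. Three further consequences follow.

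- For $\sigma_0=0$ and $n\varepsilon^2\ll1$, Eq. (8) reduces to the known approximate form $\sigma_n\approx\varepsilon\sigma_\infty\sqrt n$. It also gives the correction to that form and its saturation.
- At a given mean speed, fluctuations of the leader only shift the curve along the $n$-axis.
- Concavity does not require the linear form of $v^\pm$. Take any $v^-<u<v^+$ within the open band such that $h(u)=(v^+-u)(u-v^-)$ is concave, and define $P$ by (2). In the absence of halts, (9) gives $\sigma_{n+1}^2-\sigma_n^2=\langle h\rangle_n$, which is nonincreasing by Jensen's inequality.

In the low band, the growing oscillations end in a jam.

**Theorem 5 (spontaneous S→J transition).** *Let the leader have constant speed $v_l\in(v_J,v_c)$, and put $\Delta_L=T_J-T_L$.*

*(a) If $X\ge2n\Delta_L/(1/v_l-1/v_c)$, then*

$$\Pr\big(\text{none of vehicles }1,\dots,n\text{ halts in }[0,X)\big)\le\frac{2v_l}{v_J}(1-\varepsilon^2)^n. \tag{10}$$

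*(b) For an unbounded platoon and road, a wide moving jam forms almost surely. More precisely, there is a point $z_\infty$ such that, for every $\eta>0$, the standing time $S_n$ of vehicle $n$ in $[z_\infty,z_\infty+\eta]$ satisfies $\liminf S_n/n\ge\Delta_L/2$. The downstream front of every halt moves at velocity $-\ell/T_J$.*

*Proof.* (a) On the event in (10), these vehicles move on $[0,X)$ as in the model without rule 5. In that model $g(v)/v=v_c-v$, so the proof of Theorem 4 gives

$$\mathbb E\int_0^X(v_c-v_n)\,dz=X(v_c-v_l)(1-\varepsilon^2)^n.$$

By (1), the travel time of vehicle $n$ is at least $X/v_l-n\Delta_L$. On the event we also have $v_n>v_J$, and therefore

$$\int_0^X(v_c-v_n)\,dz\ge v_Jv_c\int_0^X\Big(\frac1{v_n}-\frac1{v_c}\Big)dz\ge\frac{v_JX(v_c-v_l)}{2v_l}.$$

Markov's inequality gives (10).

(b) By (a), some vehicle halts almost surely. All moving speeds stay in the low band and all time gaps stay at most $T_J$. So rule 5 passes every halt to the next vehicle without shortening it. The position $z_n$ of the first halt of vehicle $n$ is thus nonincreasing, and it has a limit $z_\infty\ge0$.

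At $z_{n-1}$, vehicle $n$ stands longer than its leader by $U_n=T_J-T_n(z_{n-1}-)$. By Lemma 3 with $Z=z_{n-1}$, this amount is uniform on $[0,\Delta_L]$ given all vehicles ahead. The $U_n$ are therefore independent and uniform.

For large $n$, $z_{n-1}$ lies in $[z_\infty,z_\infty+\eta]$, so $S_n\ge S_{n-1}+U_n$. The law of large numbers gives the growth rate. Finally, each vehicle leaves a halt a time $T_J$ later and a distance $\ell$ further upstream than its leader. ∎

For the illustrative parameters, the front velocity is −14 km/h.

## 4. Finite accelerations

As in Newell's model, speeds have so far changed instantaneously. To remove this, fix a relaxation time $\theta>0$. Let $y_n$ be the physical position, and apply the rules to the anticipated positions $x_n=y_n+\theta\dot y_n$. With trajectories extended backwards at a common constant speed,

$$\ddot y_n=\frac{\dot x_n-\dot y_n}{\theta},\qquad y_n(t)=\int_0^\infty x_n(t-\theta s)e^{-s}ds. \tag{11}$$

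The physical trajectory is an average of the anticipated one. Hence $y_{n-1}-y_n\ge\ell$, speeds are continuous, and $|\ddot y_n|\le V/\theta$. Uniform bounds on $\dot x_n$ also hold for $\dot y_n$, so jam-free flow remains jam-free.

Since $0\le x_n-y_n\le\theta V$, long-run mean speeds are unchanged. So are the delays $D_n$, because $x_n-y_n$ tends to $\theta V$ at both ends of the open road. In particular, (5) and (6) hold for every $\theta$. A halt of duration $s$ brings the physical speed down to at most $Ve^{-s/\theta}$.

**Proposition 6.** *In Theorem 4, let the leader's speed be constant. Let $\tilde\sigma_n$ be the standard deviation of $\dot y_n$ over the same time windows. For every $\theta$,*

$$\lim_{X\to\infty}\big(\tilde\sigma_n^2+\theta^2\langle\ddot y^2\rangle_n\big)=\sigma_\infty^2\big(1-(1-\varepsilon^2)^n\big). \tag{12}$$

*For fixed $X$ and a fixed finite platoon, $\tilde\sigma_n$ itself is strictly increasing and strictly concave when $\theta$ is small enough.*

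*Proof.* From $\dot x_n=\dot y_n+\theta\ddot y_n$,

$$(\dot x_n-\bar v)^2=(\dot y_n-\bar v)^2+\theta^2\ddot y_n^2+\theta\frac{d}{dt}(\dot y_n-\bar v)^2.$$

The last term integrates to at most $\theta V^2$ in absolute value. The mean of $\dot y_n$ differs from $\bar v$ by $O(1/X)$. Dividing by the mean travel time $X/\bar v$ and using (8) gives (12).

As $\theta\to0$, $\dot y_n\to\dot x_n$ boundedly and almost everywhere, and the time windows are bounded. So $\tilde\sigma_n\to\sigma_n$, and finitely many strict inequalities persist. ∎

## 5. Conclusion

The 2D-IIDM lacked a first-order F→S transition, and its successors combined that transition with concave growth only in simulations. The model proposed here retains the fluctuating time gap and the critical speed. From its driving rules we have proved:

- bistability of free and synchronized flow, with an exact breakdown probability;
- localized and widening synchronized patterns, and an F→S→J sequence at a bottleneck;
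- stability of fast synchronized flow and spontaneous jam formation in slow synchronized flow;
- the exact concave law (8), which contains the approximate $\sqrt n$ law as a limit.

These theorems concern the new model, not the 2D-IIDM. No comparison with trajectory data has been made, so we claim no better empirical fit. Spontaneous jam formation is proved on an open road but not on the ring, and the repeated emergence of jams in the general pattern is not proved. The fluctuations vanish at the band edges, and in very long platoons the speeds accumulate there, which is an idealization. For large relaxation times, the exact law governs the combination (12) rather than the speed variance alone. Equation (8) predicts that the initial growth rate of the variance is parabolic in the leader's speed, and this can be tested on existing platoon data.
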